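\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}

\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\LL}{\mathbf L}
\newcommand{\Pp}[1]{\mathbf P^{#1}}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\pu}{\bullet}
\DeclareMathOperator{\Sing}{Sing}

\title[Rational cohomology of $\M_4$]{Rational cohomology of the moduli space of genus 4 curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tommasi's theorem that $\M_4$ has Poincar\'e polynomial $1+t^2+t^4+t^5$, Hodge structures included. We let the quadric containing the canonical curve vary, and show that configurations of singular points then contribute only when they are in linearly general position.
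\end{abstract}

\maketitle

\section{Introduction and results}

This paper gives a new computation of the rational cohomology of $\M_4$, the moduli space of smooth complex curves of genus 4, which was first determined by Tommasi \cite{To}. As in \cite{Fa} and \cite{To}, we cut $\M_4$ into three strata:
\begin{enumerate}
\item the locus $C_0$ where the canonical model lies on a non-singular quadric;
\item the locus $C_1$ where it lies on a quadric cone;
\item the hyperelliptic locus $C_2$.
\end{enumerate}
Here the curves in $C_0$ and $C_1$ are non-hyperelliptic, and $C_j$ has codimension $j$.

Tommasi fixes the quadric and applies the method of Vassiliev \cite{Va} and Gorinov \cite{Go} to the discriminant in the space of its cubic sections. This starts from a classification of singular sets, with 26 types on the non-singular quadric and 30 on the cone. The lists are then enlarged to include subsets and degenerations. Configurations of six and of eight points need separate calculations, and produce classes that are discarded at the end because they change sign when the rulings are exchanged. The result has since been verified by computer, using the weight spectral sequence and tautological relations \cite{BW}. Its Euler characteristic version also follows from the point counts in \cite{BFP}.

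We keep Vassiliev's inclusion--exclusion over singular points, but we let the quadric vary, so that the connected group $\GL(4)$ acts. One statement, valid on both kinds of quadric, then replaces the classification: \emph{configurations of singular points that are not in linearly general position contribute nothing} (Proposition~\ref{special}). There are two reasons for this. Either some of the points move freely along a rational curve, or the curve is a union of three plane sections and a reflection permutes the points oddly. What remains is linear algebra on at most five points. No differential of the resulting spectral sequence has to be computed. We obtain the following three theorems of \cite{To}.

\begin{thm}\label{c0}
The non-zero rational cohomology groups of $C_0$ are $H^0=\Q$ and $H^5=\Q(-3)$.
\end{thm}

\begin{thm}\label{c1}
The only non-zero rational cohomology group of $C_1$ is $H^0=\Q$.
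\end{thm}

\begin{thm}\label{main}
There are isomorphisms of mixed Hodge structures
$$H^k(\M_4;\Q)\cong\begin{cases}\Q&k=0,\\ \Q(-1)&k=2,\\ \Q(-2)&k=4,\\ \Q(-3)&k=5,\\ 0&\text{otherwise.}\end{cases}$$
\end{thm}

The third theorem follows from the first two and the classical fact that $C_2$ is rationally acyclic. Indeed, $\M_4$ and its strata are orbifolds, so there is a Gysin spectral sequence converging to $H^\pu(\M_4)$ with first page $\bigoplus_j H^{\pu-2j}(C_j)(-j)$. This page consists of the four groups above. Their weights are distinct, so they all survive.

Several ingredients are borrowed. The vanishing for points moving on a rational curve is due to Vassiliev and is used throughout \cite{To}. Dividing by the cohomology of the group follows \cite{PS} and \cite{To}. Our form of the spectral sequence is close to those of Banerjee \cite{Ba} and Das--Howe \cite{DH}, and is a cohomological counterpart of the sieve in \cite{BFP}. Vanishing caused by an odd automorphism is familiar from graph complexes. Our contribution is the reflection argument and the uniform Proposition~\ref{special}. No result of \cite{To} is assumed.

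Section~\ref{tools} contains the topological preliminaries, and Section~\ref{varying} the geometry common to $C_0$ and $C_1$. Theorems~\ref{c0} and~\ref{c1} are proved in Sections~\ref{smooth} and~\ref{cone}. Section~\ref{hyp} treats $C_2$.

\subsection{Notations and conventions}
Varieties are complex and may be reducible. Cohomology has rational coefficients unless a local system is indicated. The spectral sequences we use (descent, Leray, Gysin) are spectral sequences of mixed Hodge structures \cite{De,Sa}.

We write $P(Y)=\sum_i[H^i(Y)]t^i$, with coefficients in the Grothendieck ring of mixed Hodge structures, and similarly $P(Y;\mathcal L)$ for a local system $\mathcal L$. Put
$$\LL=[\Q(-1)],\qquad \tau_i=\LL^it^{2i-1},\qquad \Gamma=P(\GL(4))=\prod_{i=1}^4(1+\tau_i).$$
The notation $P\preceq P'$ means that $P'-P=(1+t)E$, where the coefficients of $E$ are classes of actual Hodge structures. This relation holds between the abutment of a spectral sequence and any finite-dimensional page. It implies that $P\le P'$ coefficientwise, and that $P=P'$ at $t=-1$.

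On $\Pp1\times\Pp1$, with coordinates $x,y$, the lines $x=\text{const}$ are called \emph{vertical} and have type $(1,0)$. The lines $y=\text{const}$ are \emph{horizontal}.

\section{Topological tools}\label{tools}

\subsection{An alternating form of Vassiliev's method}
Let $B(Y,k)$ be the space of $k$-element subsets of $Y$. It carries the rank one local system $\pm\Q$ given by the sign of permutations.

\begin{Def}
A \emph{family of configurations} is a variety $T$ with a morphism to some $B(Y,k)$, along which we pull back $\pm\Q$. It is \emph{negligible} if $H_c^\pu(T;\pm\Q)=0$.
\end{Def}

Let $V$ be a smooth variety of pure dimension $N$, let $Z\subset V\times\Pp3$ be closed, and let $X\subset V$ be the complement of the image of $Z$. For $k\geq0$ put
$$Z_k=\{(w,S)\in V\times B(\Pp3,k):\{w\}\times S\subset Z\}.$$
The fibres of $Z\to V$ are allowed to be infinite.

\begin{prop}\label{sieve}
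Suppose that each $Z_k$ has a smooth open subset $U_k$, empty or of pure dimension $N-k$, with negligible complement. Then
$$P(X)\preceq\sum_{k\ge0}(\LL t)^kP(U_k;\pm\Q).$$
\end{prop}

\begin{proof}
Let $Z^{(k)}$ be the $k$-th fibre power of $Z$ over $V$, with $Z^{(0)}=V$. Cohomological descent for the proper surjection $Z\to V\setminus X$ \cite[5.3, 8.3]{De} gives a spectral sequence
$$E_1^{k,i}=H_c^i(Z^{(k)})\Longrightarrow H_c^{k+i}(X),$$
where $d_1$ is the alternating sum of the pull-backs along the projections.

The page $E_2$ can be computed from the subcomplex of alternating classes. Indeed, on the augmented complex of ordered chains of a simplex, antisymmetrization is naturally homotopic to the identity, by acyclic models. A natural homotopy is a linear combination of maps between index sets, and these act on the $Z^{(k)}$ by proper morphisms.

A tuple with a repeated entry is fixed by a transposition. Hence the alternating part of $H_c^\pu(Z^{(k)})$ is $H_c^\pu(Z_k;\pm\Q)=H_c^\pu(U_k;\pm\Q)$. Poincar\'e duality on $X$ and on the $U_k$ gives the formula.
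\end{proof}

\subsection{Homological lemmas}
We use the following rules without comment. Removing a negligible closed subset does not change $H_c^\pu(\,\cdot\,;\pm\Q)$. A family is negligible if it has a filtration by closed subsets with negligible differences, or a morphism with negligible fibres. A bundle of affine spaces or a principal $\C^*$-bundle over a negligible family is negligible. These rules follow from the long exact sequence and the Leray spectral sequence with compact supports.

\begin{lem}[cf.\ \cite{Va}]\label{conf}
If $H_c^\pu(Y)$ is concentrated in even degrees, then $H_c^\pu(B(Y,k);\pm\Q)=\bigwedge^kH_c^\pu(Y)$. In particular, the families
$$B(\C,k)\ \ (k\ge2),\qquad B(\Pp1,k)\ \ (k\ge3),\qquad B(\Pp1\times\Pp1,k)\ \ (k\ge5)$$
are negligible. If $Y$ is also smooth and projective, the same formula holds for ordinary cohomology.
\end{lem}

\begin{proof}
As in the previous proof, the group is the alternating part of $H_c^\pu(Y^k)=H_c^\pu(Y)^{\otimes k}$. The last assertion follows by Poincar\'e duality.
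\end{proof}

\begin{lem}\label{odd}
Let $T\to B(\Pp3,k)$ be a $\GL(4)$-equivariant family. Suppose that the stabilizer of every point is finite and contains an element inducing an odd permutation of the corresponding configuration. Then $T$ is negligible.
\end{lem}

\begin{proof}
By Rosenlicht's theorem \cite{Ro}, a dense invariant open subset of $T$ admits a morphism whose fibres are the orbits. By induction on the dimension, it is enough to treat one orbit $\GL(4)/H$. Its twisted cohomology is the part of $H_c^\pu(\GL(4))$ on which $H$ acts by the sign character, which is non-trivial. But $H$ acts trivially on $H_c^\pu(\GL(4))$, since $\GL(4)$ is connected.
\end{proof}

Let $\cQ_0$ be the space of non-singular quadrics in $\Pp3$. Let $\epsilon$ be the rank one local system on $\cQ_0$ whose monodromy records the exchange of the rulings. We recall a classical computation (cf.\ \cite{Bo}).

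\begin{lem}\label{quadrics}
We have $P(\cQ_0)=1+\tau_3$ and $P(\cQ_0;\epsilon)=\LL^2t^4(1+\tau_3)$. The space of non-singular plane conics has polynomial $1+\tau_3$.
\end{lem}

\begin{proof}
The space $\PGL(n)/\PSO(n)$ is the space of conics for $n=3$, and the double cover of $\cQ_0$ defined by $\epsilon$ for $n=4$. Its cohomology is the abutment of a spectral sequence starting from $H^\pu(B\PSO(n))\otimes H^\pu(\PGL(n))$. The generator $\eta_i$ of the second factor, of class $\tau_i$ $(2\le i\le n)$, transgresses to the Chern class $c_i$ of the standard representation.

For $n=4$ the first factor is $\Q[p,e]$, where the Pontryagin class $p$ and the Euler class $e$ have degree 4 and Hodge type $(2,2)$. We have $(c_2,c_3,c_4)=(-p,0,e^2)$, so the abutment has basis $1,\eta_3,e,e\eta_3$. The covering involution fixes $\eta_3$ and changes the sign of $e$. For $n=3$ the first factor is $\Q[p]$ and $(c_2,c_3)=(-p,0)$, which leaves $1$ and $\eta_3$.
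\end{proof}

\section{Curves on a varying quadric}\label{varying}

\subsection{The spaces $C_0$ and $C_1$ as geometric quotients}
For $j=0,1$, let $V_j$ be the space of pairs $(Q,f)$, where $Q\subset\Pp3$ is a quadric of rank $4-j$ and $f\in H^0(Q,\cO(3))\cong\C^{16}$. For $j=1$ we denote the vertex of $Q$ by $v$, and we require $f(v)\ne0$.

Thus $V_0$ is a vector bundle of rank 16 over $\cQ_0$. Let $\cQ_1$ be the space of quadric cones together with a non-zero vector in the fibre of $\cO(3)$ at the vertex. The map $(Q,f)\mapsto(Q,f(v))$ makes $V_1$ a bundle of 15-dimensional affine spaces over $\cQ_1$.

We say that $f$ is \emph{singular} at a point of $Q$ if it vanishes there to order at least two. This defines a closed subset $Z\subset V_j\times\Pp3$. The corresponding space $Z_k$ consists of the triples $(Q,f,S)$ with $|S|=k$ and $f$ singular on $S$. If $f\ne0$, we write $C$ for its divisor on $Q$.

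Let $X_j\subset V_j$ be the open set where $C$ is a smooth curve. Such curves are exactly the canonical curves of genus 4 on quadrics of rank $4-j$. So $\GL(4)$ acts on $X_j$ with finite stabilizers and with quotient $C_j$.

\begin{prop}\label{LH}
For $j=0,1$ we have $P(X_j)=P(C_j)\,\Gamma$.
\end{prop}

\begin{proof}
The orbifold $\X=[X_j/\GL(4)]$ has the rational cohomology of $C_j$, and $X_j\to\X$ is the frame bundle of the rank 4 bundle $E$ of linear forms. The generators of $H^\pu(\GL(4))$ transgress to the Chern classes of $E$. So the Leray spectral sequence degenerates if $\mathrm{ch}_i(E)=0$ for all $i>0$.

We first show that all line bundles on $\X$ are torsion. The space $\cQ_j$ is homogeneous. Let $H$ be the stabilizer of a point, and let $F$ be the fibre of $V_j$ over it. Then $\X$ is open in $[F/H]$ and $F$ is an affine space, so every line bundle on $\X$ comes from a character of $H$. Up to unipotent and finite groups, $H$ is a group of orthogonal similitudes, so its character group has rank one.

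The pairs $(f,p)$ with $f\in F$ singular at $p$ form an irreducible variety of dimension $\dim F-1$. Its projection to $F$ has a finite non-empty fibre, for instance over a product of three general linear forms. So the singular sections form a hypersurface in $F$. Its equation is a semi-invariant, and the character of this equation gives the trivial bundle on $\X$. This character has infinite order, because $H$ contains a one-parameter subgroup contracting $F$ to a point. For $j=0$ take the scalars; for $j=1$ scale three coordinates vanishing at $v$. This proves the claim.

Now $E$ is the Hodge bundle twisted by a line bundle. The sum of the Hodge bundle and its dual is topologically the flat bundle with fibre $H^1(C;\C)$ \cite[\S5]{Mu}. Hence $\mathrm{ch}_i(E)=0$ for even $i>0$. Let $E'=E$ if $j=0$, and let $E'\subset E$ consist of the forms vanishing at $v$ if $j=1$. The quadric identifies $E'$ with its dual up to a line bundle, and $E/E'$ has rank at most one. Hence $\mathrm{ch}_i(E)=0$ for odd $i$.
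\end{proof}

\subsection{General configurations}
A finite set $S\subset\Pp3$ is \emph{general} if no three of its points are collinear and no four are coplanar. Otherwise it is \emph{special}.

\begin{lem}\label{jets}
If $S$ is general and $|S|\le5$, the first order jets of a section of $\cO_{\Pp3}(3)$ at the points of $S$ can be prescribed arbitrarily.
\end{lem}

\begin{proof}
After enlarging $S$, we may assume that it consists of the four coordinate points and $[1,1,1,1]$. A cubic singular at the first four has the form $\sum_ic_i\prod_{m\ne i}x_m$. Its partial derivatives at the fifth are the sums $\sum_{i\ne m}c_i$, which all vanish only if $c=0$. So the map from cubics to jets is injective, and both spaces have dimension 20.
\end{proof}

We will often use two consequences of B\'ezout's theorem. A line through three points of $Q$ lies in $Q$, and a line of $Q$ through two singular points of $C$ lies in $C$. On a cone, $C$ misses the vertex and so contains no line. There, the singular points of $C$ lie on distinct lines of the ruling, and no three are collinear.

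\subsection{Some cases where the twisted cohomology is trivial}
Call $(Q,f,S)\in Z_k$ \emph{symmetric} if $f$ is a product $u_1u_2u_3$ of linear forms, and the three lines $u_i=u_m=0$ $(i<m)$ meet $Q$ in three disjoint pairs of distinct points, all belonging to $S$.

\begin{lem}\label{reflection}
Every $\GL(4)$-invariant locally closed set of symmetric triples is negligible.
\end{lem}

\begin{proof}
The three lines span $\Pp3$ and pass through a point $o$. Since the pairs are disjoint, $o\notin Q$. Let $\sigma$ be the orthogonal reflection in $o$ with respect to an equation of $Q$. It preserves $Q$ and every linear form vanishing at $o$, so it fixes $f$. It exchanges the two points of each pair. Any other point of $S$ is the unique singular point of one of the conics $Q\cap\{u_i=0\}$, and is therefore fixed. Thus $\sigma$ stabilizes $(Q,f,S)$ and acts on $S$ as a product of three transpositions.

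The identity component of the stabilizer fixes the six points and $o$. It therefore fixes the three lines pointwise, and consists of scalars. Since it fixes $f\ne0$, it is trivial. Now apply Lemma~\ref{odd}.
\end{proof}

Next, fix $Q$, a reduced curve $D\subset Q$ and a finite set $S'\subset Q\setminus D$, both missing the vertex if there is one. Let $A$ be the vector space of sections of $\cO_Q(3)(-D)$ that are singular on $S'$. Let $A^\circ(D,S')\subset A$ consist of the sections whose divisor $R$ misses the vertex and meets $D$ transversally, at smooth points of $D$. The sets $R\cap D$ make $A^\circ(D,S')$ a family of configurations.

\begin{lem}\label{moving}
The family $A^\circ(D,S')$ is negligible in each of the following cases.
\begin{itemize}
\item[(a)] $D$ is a plane section and $|S'|\le1$.
\item[(b)] $Q$ is non-singular, $D$ consists of two vertical lines and at most one horizontal line, and $S'=\emptyset$.
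\item[(c)] $Q$ is non-singular, $D$ is a vertical line, and $S'$ has at most one point on each horizontal line and at most two on each vertical line.
\end{itemize}
\end{lem}

\begin{proof}
In each case we restrict sections to $D$ and apply Lemma~\ref{conf}.

(a) The restriction $A\to H^0(D,\cO(2))$ is onto: given a conic in the plane of $D$, take the cone over it from the point of $S'$, or from any point off the plane if $S'=\emptyset$. So for non-singular $Q$, the family is a vector bundle over a $\C^*$-bundle over $B(\Pp1,4)$ or $B(\C,2)^2$, according as $D$ is smooth or not.

If $Q$ is a cone, then $D$ is smooth and we must also impose $g(v)\ne0$ on $g\in A$. For $S'=\emptyset$, the square of the equation of the plane is in the kernel of the restriction and is non-zero at $v$. So the condition only replaces a factor $\C$ by $\C^*$. For $S'=\{p\}$, the restriction of $g$ to the line $pv$ has degree 2 and a double zero at $p$. So $g(v)\ne0$ if and only if $g$ is non-zero at the point where this line meets $D$. This replaces $B(\Pp1,4)$ by $B(\C,4)$.

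(b) Let $b\le1$ be the number of horizontal lines. Then $A$ consists of the forms of type $(1,3-b)$, and restriction to the two vertical lines identifies it with the space of pairs of binary forms of degree $3-b$. Transversality means that both forms have simple roots, none on the horizontal line. So the family is a $(\C^*)^2$-bundle over $B(\Pp1,3)^2$ or $B(\C,2)^2$.

(c) Take $D=\{x=\infty\}$ and write $g=\alpha x^2+\beta x+\gamma$, where $\alpha,\beta,\gamma$ are binary cubics in $y$. Transversality means that $\alpha$ has three distinct roots.

Suppose $|S'|\ge4$ and $g\in A^\circ(D,S')$. The sextic $\beta^2-4\alpha\gamma$ has a double root at the $y$-coordinate of each point of $S'$, so it is zero. As $\alpha$ is square-free, $g=\alpha\,(x-c)^2$ for a constant $c$. Then $S'$ lies on the line $x=c$, contrary to the hypothesis. So the family is empty.

Suppose $|S'|\le3$. Choose a form $\kappa$ of type $(1,1)$ that vanishes on $S'$ but not identically on $D$. (For $|S'|\ge2$, any non-zero form vanishing on $S'$ will do, since $S'$ is not on a horizontal line.) For every binary quadric $\lambda$, interpolation gives a binary quadric $\mu$ such that $\lambda x+\mu$ vanishes on $S'$. Then $\kappa\,(\lambda x+\mu)\in A$. Hence the image of $g\mapsto\alpha$ contains all multiples of $\kappa|_D$. It is either this hyperplane or the whole space of cubics. So the family is a vector bundle over a $\C^*$-bundle over $B(\C,2)$ or $B(\Pp1,3)$.
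\end{proof}

\subsection{Special configurations}

\begin{prop}\label{special}
For $j=0,1$ and every $k$, the family
$$\{(Q,f,S)\in Z_k: f\ne0,\ S\text{ is special}\}$$
is negligible.
\end{prop}

\begin{proof}
\emph{Step 1: multiple components.}
Let $M$ be the closed subset where $\Sing C$ contains a line with at least three points of $S$, or a plane section with at least four. Consider its fibre over a pair $(Q,f)$. The one-dimensional part of $\Sing C$ occurs at least twice in $C$, so it is a line, a smooth conic, or two incident lines. Remove one point from it, namely the node if there is one. This leaves one or two copies of $\C$.

Membership in $M$ depends only on how many points $S$ has in each copy, and on which of the finitely many other singular points it contains. It forces some copy to contain at least two points. So the fibre is filtered by products with a factor $B(\C,n)$, $n\ge2$, and $M$ is negligible.

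We stratify the complement of $M$ by the number of collinear triples in $S$. This number is upper semicontinuous and $\GL(4)$-invariant. It remains to show that each stratum is negligible.

\smallskip
\emph{Step 2: no collinear triple.}
Choose a plane section $D$ containing at least four points of $S$. Either $D$ is a smooth conic, or $Q$ is non-singular and $D$ is a pair of lines, each with two points of $S$ different from the node. By B\'ezout's theorem, $C=D+R$ with $R\in|\cO_Q(2)|$. The curve $R$ passes through $S\cap D$, and it does not contain $D$ because we are outside $M$. If $D$ has a node, $R$ misses it, since otherwise $R$ would contain both lines. As $R\cdot D=4$, the intersection is transversal and $R\cap D=S\cap D$.

Put $S'=S\setminus D$. No line of $Q$ contains two points of $S'$: such a line would lie in $R$, and would meet $D$ in a third point of $S$.

Suppose $k\le5$, so that $|S'|\le1$. Then $D$ is unique, since two such plane sections would share three points of $S$. The non-empty fibres of $(Q,f,S)\mapsto(Q,D,S')$ are the families $A^\circ(D,S')$. Indeed, for any $R$ in that family, the set $S'\cup(R\cap D)$ has no collinear triple. Moreover $D+R$ is reduced along $D$, so it contains no double plane section, and the resulting triple is outside $M$. Lemma~\ref{moving}(a) applies.

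Suppose $k\ge6$, and choose distinct $p_1,p_2\in S'$. The line $p_1p_2$ is not in $Q$, so it meets $Q$ transversally. Let $g$ be a quadratic form cutting out $R$. After subtracting a multiple of the equation of $Q$, we may assume that $g$ vanishes on $p_1p_2$. At $p_i$, the differential of $g$ vanishes on this line and on the tangent plane of $Q$, so it is zero. Hence $g=0$ is a pair of planes through $p_1p_2$. They are distinct, and cut $D$ in the four points of $S\cap D$. So every triple in the stratum is symmetric, and Lemma~\ref{reflection} applies.

\smallskip
\emph{Step 3: at least one collinear triple.}
Here $Q$ is non-singular. Let $D$ be the union of the lines containing at least three points of $S$. Each such line $\ell$ is a component of $C$, of multiplicity one because we are outside $M$. Since $(C-\ell)\cdot\ell=3$, it contains exactly three points of $S$, and meets $C-\ell$ transversally at these points. Write $C=D+R$ and $S'=S\setminus D$. Then $R$ meets $D$ transversally at smooth points, and
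\begin{equation}\label{S}
S=S'\cup(R\cap D)\cup\Sing D.
\end{equation}
Let $D$ have $a$ vertical and $b$ horizontal lines, with the rulings named so that $a\ge b$. The lines of $D$ correspond to the collinear triples of $S$. So $a$, $b$ and $|S'|$ are locally constant on the stratum, and we may fix them.

If $a=3$, then $R$ is a union of horizontal lines. Each would contain three points of $S$, so $R=0$ and $b=3$. If $a\le2$, we have:
\begin{itemize}
\item[$(*)$] a horizontal line not in $D$ contains fewer than $3-a$ points of $S'$, and a vertical line not in $D$ contains fewer than $3-b$.
\end{itemize}
Indeed, a horizontal line has intersection number $3-a$ with $R$. If it contains $3-a$ singular points of $R$, it lies in $R$. Its $a$ points on $D$ then belong to $S$, so it is a line of $D$. The vertical case is the same.

For $a\le2$, the non-empty fibres of $(Q,f,S)\mapsto(Q,D,S')$ are again the families $A^\circ(D,S')$. To see this, take any $R$ in that family and define $S$ by \eqref{S}. By $(*)$, the only lines with three points of $S$ are those of $D$. The triple is outside $M$, since $D+R$ is reduced along $D$.

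We can now conclude in all cases.
\begin{itemize}
\item If $(a,b)=(1,0)$, Lemma~\ref{moving}(c) applies by $(*)$.
\item If $a=2$ and $b\le1$, then $S'=\emptyset$ by $(*)$, and Lemma~\ref{moving}(b) applies.
\item If $a=b=1$, then $D$ is a plane section, and by $(*)$ no line of $Q$ contains two points of $S'$. For $|S'|\le1$, Lemma~\ref{moving}(a) applies. For $|S'|\ge2$, the last paragraph of Step 2 shows that the triples are symmetric.
\item If $a=b\ge2$, group the lines of $D$ into $a$ plane sections. Together with $R$ when $a=2$, they form three plane sections meeting pairwise in six distinct points of $S$. So the triples are symmetric.\qedhere
\end{itemize}
\end{proof}

\section{Curves on a non-singular quadric}\label{smooth}

\subsection{Application of the method}
In this section $j=0$. We still have to deal with the section $f=0$, and to bound the size of general singular configurations.

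\begin{lem}\label{zero}
For $k\le5$, the special configurations form a negligible subset of $B(Q,k)$.
\end{lem}

\begin{proof}
Stratify by the total number of collinear triples and coplanar quadruples. Let $D$ be the union of the lines containing at least three points of $S$. If there are none, let $D$ be the unique plane section containing at least four. Fix $D$ and $S\setminus D$, and let $S\cap D$ vary.

If $D$ is a smooth conic, the fibre is $B(\Pp1,n)$ with $n\ge4$. If $D$ is reducible, it consists of two incident lines, each with two points of $S$ other than the node, and the fibre is $B(\C,2)^2$. If $D$ is a line, the fibre is $B(\Pp1,n)$ with $n\ge3$, unless $S\setminus D$ consists of two points on a line meeting $D$. In that case the point of intersection must be avoided, and the fibre is $B(\C,3)$.
\end{proof}

\begin{lem}\label{six}
A non-zero section $f$ cannot be singular on a general set $S$ of six points.
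\end{lem}

\begin{proof}
Fix $p\in S$. The forms of type $(2,1)$ make up a space of dimension 6, as do those of type $(1,2)$. So there are curves $R_1,R_2$ of these two types through $S\setminus\{p\}$. By Lemma~\ref{jets}, the sections singular on $S\setminus\{p\}$ form a space of dimension $16-15=1$. Hence $C=R_1+R_2$, and we may assume that $p\in R_1$.

A curve of either type that is not integral is the sum of a line and a plane section, and contains at most $2+3$ points of $S$. So $R_1$ is integral, and it is smooth because its arithmetic genus is 0. As $C$ is singular at $p$, we get $p\in R_2$, so $R_2$ is integral too. The two curves now share six points, although $R_1\cdot R_2=5$.
\end{proof}

For $k\le5$ let $U_k\subset Z_k$ be the open set where $S$ is general. For $k\ge6$ let $U_k=\emptyset$. The part of $Z_k\setminus U_k$ where $f=0$ is negligible by Lemmas~\ref{zero} and~\ref{conf}. The part where $f\ne0$ is negligible by Lemma~\ref{six} and Proposition~\ref{special}.

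By Lemma~\ref{jets}, for $k\le5$ the space $U_k$ is a vector bundle of rank $16-3k$ over the space of pairs $(Q,S)$ with $S\subset Q$ general. So it is smooth of dimension $\dim V_0-k$, and Proposition~\ref{sieve} applies.

\subsection{Spectral sequence}
By Lemma~\ref{zero} and Poincar\'e duality, $U_k$ has the same twisted cohomology as the bundle over $\cQ_0$ with fibre $B(Q,k)$. This fibre has twisted cohomology $\bigwedge^kH^\pu(Q)$. As a local system on $\cQ_0$, the cohomology of $Q$ is the sum of $\Q$, $\Q(-1)$, $\epsilon(-1)$ and $\Q(-2)$, in degrees $0,2,2,4$. The generating function of its exterior powers, weighted by $(\LL t)^k$, is therefore
$$(1+\tau_1)(1+\tau_2)(1+\epsilon\tau_2)(1+\tau_3).$$
Proposition~\ref{sieve}, the Leray spectral sequence over $\cQ_0$ and Lemma~\ref{quadrics} give
$$P(X_0)\preceq(1+\tau_1)(1+\tau_2)(1+\tau_3)\bigl(P(\cQ_0)+\tau_2P(\cQ_0;\epsilon)\bigr)=(1+\tau_3)\,\Gamma,$$
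since $\tau_2\LL^2t^4=\tau_4$.

Write $P(C_0)=1+\Theta$. By Proposition~\ref{LH}, we have $\Theta\,\Gamma\preceq\tau_3\,\Gamma$. The polynomial $\Gamma$ has constant term 1. Comparing lowest and highest powers of $t$ shows that $\Theta$ is concentrated in degree 5, and then that $\Theta=0$ or $\Theta=\tau_3$. The two sides agree at $t=-1$, where $\Gamma$ takes the non-zero value $\prod_{i=1}^4(1-\LL^i)$. Hence $\Theta=\tau_3=\LL^3t^5$. This proves Theorem~\ref{c0}.

\section{Curves on a quadric cone}\label{cone}

Now $j=1$, so $f$ is never zero. Let $U_k\subset Z_k$ be the open set where $S$ is general. Its complement is negligible by Proposition~\ref{special}.

For $k\ge5$ the set $U_k$ is empty. Indeed, identify $Q$ with $\mathbf P(1,1,2)$, so that $f$ has degree 6. The forms of degree 3 make up a space of dimension 6, and they all vanish at $v$. Choose a non-zero one, $h$, vanishing at five points of $S$. By Lemma~\ref{jets}, $f$ is a multiple of $h^2$, which contradicts $f(v)\ne0$.

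For $k\le4$, let $W_k$ be the bundle over $\cQ_1$ whose fibre consists of the sets of $k$ points of $Q\setminus\{v\}$ on distinct lines of the ruling. This fibre is a $\C^k$-bundle over $B(\Pp1,k)$. Its twisted cohomology is $\bigwedge^kH^\pu(\Pp1)$, with trivial monodromy over $\cQ_1$.

A plane through $v$ contains at most two lines of the ruling. So special configurations occur in $W_k$ only for $k=4$, and are given by four lines of the ruling and a plane missing $v$. In each fibre they form the negligible family $B(\Pp1,4)\times\C^3$. For the same reason, if $S$ is a general configuration in $W_k$, then $S\cup\{v\}$ is general.

By Lemma~\ref{jets} applied to $S\cup\{v\}$, the space $U_k$ is a bundle of affine spaces of dimension $15-3k$ over the general part of $W_k$. Thus $U_k$ is smooth of dimension $\dim V_1-k$, and has the same twisted cohomology as $W_k$. Proposition~\ref{sieve} and the Leray spectral sequence give
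$$P(X_1)\preceq(1+\tau_1)(1+\tau_2)\,P(\cQ_1).$$

The space $\cQ_1$ is fibred over the complement of the zero section in $\cO_{\Pp3}(3)$. This base is a quotient of $\C^4\setminus\{0\}$ by the cube roots of unity, and has polynomial $1+\tau_4$. The fibre is the space of non-singular conics, and the structure group $\PGL(3)$ is connected. So $P(\cQ_1)\preceq(1+\tau_3)(1+\tau_4)$ by Lemma~\ref{quadrics}.

With Proposition~\ref{LH} we obtain $P(C_1)\,\Gamma\preceq\Gamma$, and hence $P(C_1)=1$. This proves Theorem~\ref{c1}.

\section{Hyperelliptic locus}\label{hyp}

We recall the standard argument that $C_2=B(\Pp1,10)/\PGL(2)$ is rationally acyclic. Mark one of the ten points and send it to infinity. By transfer, $H^\pu(C_2)$ injects into the cohomology of $B(\C,9)/\mathrm{Aff}(\C)$.

By Arnold's theorem \cite{Ar}, $B(\C,n)$ has the rational cohomology of a circle for $n\ge2$. The group $\mathrm{Aff}(\C)$ is homotopy equivalent to $\C^*$ and acts with finite stabilizers. The discriminant $B(\C,9)\to\C^*$ has non-zero degree on the $\C^*$-orbits, so the Leray--Hirsch theorem applies. It shows that the quotient has no rational cohomology in positive degree. Hence $P(C_2)=1$, which completes the proof of Theorem~\ref{main}.

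\end{document}
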